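\documentclass[reprint,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Minimal entropy production with odd controlling parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Controlling parameters that are odd under time reversal add a correction term to the second law of thermodynamics. In overdamped dynamics they can make the total entropy production of a finite-time transition vanish. Here we determine how much entropy production must remain when the particle has inertia. For any number of degrees of freedom and any even and odd potentials, we derive a lower bound that depends only on the duration and on the initial and final distributions of the stochastic entropy. It strengthens the modified second law of Li and Tu, the entropic bound of Dechant and Sasa, and the underdamped Wasserstein bound. It also excludes zero-variance protocols unless the two densities of states coincide up to a shift. For one degree of freedom we then find the exact minimum in the limit of strong friction, by deriving a second lower bound and a protocol that matches it. The minimum is fixed by the logarithm of the slope of the monotone map between the two equilibrium distributions. Dilated and skewed traps serve as examples.
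\end{abstract}
\maketitle

\section{Introduction}

Stochastic thermodynamics assigns work, heat, and entropy production to single trajectories of small systems~\cite{Sekimoto,Seifert}. Its fluctuation theorems imply that the mean entropy production is nonnegative, but they do not say how small it can be in a given time. For overdamped dynamics with even controlling parameters, Aurell et al.~\cite{Aurell} showed that the minimum is set by the Wasserstein distance between the initial and final states. With inertia the problem is harder, because a potential cannot steer the momentum distribution freely. Dechant and Sakurai~\cite{Sakurai} showed that the Wasserstein distance between position distributions still gives a lower bound, which is no longer tight. Optimal underdamped transitions between non-Gaussian states have been studied by multiscale expansions and numerical methods~\cite{Schwieger,Sanders24,Sanders26}.

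Some controlling parameters change sign under time reversal. An example is the driving rate in the auxiliary potential of shortcuts to isothermality~\cite{LiQuanTu}. Li and Tu~\cite{LiTu} showed that the work $w'$ defined by microscopic reversibility then differs from the mechanical work $w$ by a term $TI$, where $T$ is the temperature. They obtained the modified second law
\begin{equation}
\langle w'\rangle=\langle w\rangle+T\langle I\rangle\ge\Delta F
\label{eq:LT}
\end{equation}
and asked which protocols make $\langle I\rangle$ negative. Building on the escorted dynamics of Vaikuntanathan and Jarzynski~\cite{VJ}, Zhong et al.~\cite{Zhong} and Vargas et al.~\cite{Vargas} showed that the overdamped counterpart of Eq.~(\ref{eq:LT}) can be saturated in finite time. A counterdiabatic potential, reversed in sign in the backward process, gives $w'=\Delta F$ on every trajectory.

Less is known in the underdamped setting of Ref.~\cite{LiTu}. The speed limits of Sabbagh et al.~\cite{Sabbagh} cover forces of both parities, but they contain path-dependent terms when both are present. Dechant and Sasa~\cite{DS} bounded the entropy production rate by the rate of change of the Shannon entropy. Their bound allows odd parameters, but its time-integrated form gives zero for any two states of equal entropy. To our knowledge, the minimal entropy production of a general transition has not been found.

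In this paper, we derive a stronger general bound and solve the minimization problem in one dimension at strong friction. In Section~\ref{sec:split}, we isolate the part of the entropy production that the odd force cannot cancel and determine the sign of $\langle I\rangle$. In Section~\ref{sec:bound}, we derive the general bound~(\ref{eq:main1}). In Section~\ref{sec:exact}, we give the exact minimum, Eqs.~(\ref{eq:lower})--(\ref{eq:wmin}), and a protocol that reaches it. Section~\ref{sec:example} contains two examples and Section~\ref{sec:end} a discussion. The longer derivations are in the appendices.

\section{Entropy Production and the Sign of the Correction Term\label{sec:split}}

Consider a Brownian system with $N$ degrees of freedom, mass $m$, and friction coefficient $\gamma$, driven for a time $\tau$. We set $k_{\mathrm B}=1$ and measure energy in units of $T$, momentum in $\sqrt{mT}$, time in $m/\gamma$, and length in a trap size $L$. The Langevin equation becomes
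\begin{equation}
\dot x=\epsilon p,\qquad \dot p=-\epsilon\nabla U-p+\sqrt2\,\eta(t),\qquad 0\le t\le\Theta,
\label{eq:LE}
\end{equation}
where $\eta$ is unit white noise and
\begin{equation}
\epsilon=\frac{\sqrt{mT}}{\gamma L},\qquad \Theta=\frac{\gamma\tau}{m}.
\end{equation}
The distribution $\rho(x,p,t)$ obeys
\begin{equation}
\partial_t\rho+\epsilon p\cdot\nabla_x\rho-\epsilon\nabla U\cdot\nabla_p\rho=\nabla_p\cdot(p\rho+\nabla_p\rho).
\label{eq:FP}
\end{equation}
As is customary, we take $\rho$ to be smooth and positive, and to decay fast enough that we may differentiate under integrals and drop boundary terms.

We split the potential $U(x,\lambda_1,\lambda_2)=U_{\mathrm e}+U_{\mathrm o}$ into parts that are even and odd in the odd parameter $\lambda_2$, and write $g=\epsilon\nabla U_{\mathrm o}$. The time-reversed process uses $U_{\mathrm e}-U_{\mathrm o}$. Since the even parameter $\lambda_1$ can serve as a clock, a protocol is any pair of smooth functions $U_{\mathrm e}(x,t)$ and $U_{\mathrm o}(x,t)$, with $U_{\mathrm o}=0$ at both ends. The even part starts at $U_{\mathrm i}$ and ends at $U_{\mathrm f}$, possibly after a sudden final switch. The corresponding equilibrium states are $\rho_{\mathrm i}$ and $\rho_{\mathrm f}$, with position marginals $n_{\mathrm i}$ and $n_{\mathrm f}$. The actual states at the two ends are $\rho_0$ and $\rho_\Theta$.

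Sekimoto's heat and the heat defined by microscopic reversibility are~\cite{LiTu}
\begin{align}
q&=\int(\dot p+\epsilon\nabla U)\circ p\,\mathrm dt,\nonumber\\
q'&=\int(\dot p+\epsilon\nabla U_{\mathrm e})\circ(p+g)\,\mathrm dt .
\end{align}
The first law defines $w$ and $w'$, and $I=q-q'=w'-w$. Let $s=-\ln\rho$ and $S=\langle s\rangle$. The mean total entropy production is $\Sigma_{\mathrm{tot}}=\Delta S-\langle q'\rangle$. The part called $\Delta s_{\mathrm A}$ in Ref.~\cite{LiTu} has mean $\Sigma_{\mathrm A}=\Delta S-\langle q\rangle$, which is the conventional entropy production. If $\rho_0=\rho_{\mathrm i}$, the first law gives
\begin{align}
\langle w'\rangle-\Delta F&=\Sigma_{\mathrm{tot}}+D(\rho_\Theta\|\rho_{\mathrm f}),\nonumber\\
\langle w\rangle-\Delta F&=\Sigma_{\mathrm A}+D(\rho_\Theta\|\rho_{\mathrm f}),
\label{eq:work}
\end{align}
where $D$ is the relative entropy.

Equations~(\ref{eq:LE}) and~(\ref{eq:FP}) give $-\langle q'\rangle=\int(\langle|p+g|^2\rangle-N)\mathrm dt$ and $\dot S=\langle|\nabla_ps|^2\rangle-N$. Because $\langle(p+g)\cdot\nabla_ps\rangle=N$, we recover the known quadratic form~\cite{Spinney}
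\begin{equation}
\Sigma_{\mathrm{tot}}=\int_0^\Theta\langle|p+g-\nabla_ps|^2\rangle\,\mathrm dt .
\label{eq:quad}
\end{equation}
The same expression without $g$ gives $\Sigma_{\mathrm A}$.

Let $u(x,t)$ be the mean momentum at position $x$, and define
\begin{equation}
c=p-u,\qquad a=c-\nabla_ps,\qquad \omega=\int\rho|a|^2\mathrm dp .
\end{equation}
We write $\sigma=\int\omega\,\mathrm dx$ and call $\Sigma_{\mathrm{th}}=\int_0^\Theta\sigma\,\mathrm dt$ the thermal part of the entropy production. Since $\int\rho a\,\mathrm dp=0$,
\begin{align}
\Sigma_{\mathrm{tot}}&=\Sigma_{\mathrm{th}}+\int\langle|u+g|^2\rangle\mathrm dt,\label{eq:split1}\\
\Sigma_{\mathrm A}&=\Sigma_{\mathrm{th}}+\int\langle|u|^2\rangle\mathrm dt .\label{eq:split2}
\end{align}
The separation~(\ref{eq:split2}) underlies Ref.~\cite{Sakurai} and appears explicitly in Ref.~\cite{Guo}. Subtracting the two equations gives
\begin{equation}
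\langle I\rangle=\int\left(\langle|u+g|^2\rangle-\langle|u|^2\rangle\right)\mathrm dt .
\label{eq:I}
\end{equation}
Thus $\langle I\rangle$ is negative exactly when adding the odd force $-g$ reduces the mean square of the local friction force $-u$. This answers the question raised in Ref.~\cite{LiTu}. Even perfect cancellation, $g=-u$, leaves $\Sigma_{\mathrm{th}}$, so we now ask how small that part can be.

\section{A Lower Bound for Arbitrary Protocols\label{sec:bound}}

\subsection{Local Balance of the Stochastic Entropy}

Hamiltonian motion preserves the whole probability distribution of $s$, so only the reservoir can change it. To exploit this, we introduce
\begin{equation}
\zeta=s+E,
\end{equation}
where $E$ is an independent exponential variable of unit mean. Equivalently, $\mathrm e^{-\zeta}$ is uniform between $0$ and $\rho$, like the auxiliary variable of slice sampling~\cite{Neal}.

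For a bounded smooth function $\phi$ with bounded derivative, let $\hat\phi(s)$ be the average of $\phi(s+E)$ over $E$. Then
\begin{equation}
\rho\,\hat\phi(s)=\int_0^\rho\phi(-\ln z)\,\mathrm dz,\qquad \frac{\partial(\rho\hat\phi)}{\partial\rho}=\phi(s).
\label{eq:hat}
\end{equation}
Multiplying Eq.~(\ref{eq:FP}) by $\phi(s)$ and integrating over $p$ removes the potential and yields
\begin{equation}
\partial_tM[\phi]+\epsilon\nabla_x\cdot\left(uM[\phi]+J[\phi]\right)=P[\phi],
\label{eq:balance}
\end{equation}
with
\begin{align}
M[\phi]&=\int\rho\hat\phi\,\mathrm dp,\qquad J[\phi]=\int\rho\hat\phi\,a\,\mathrm dp,\nonumber\\
P[\phi]&=-\int\rho\,\phi'(s)\,a\cdot\nabla_ps\,\mathrm dp .
\end{align}
Here we used that any function of $s$ times $\nabla_ps$ is a gradient in $p$ and integrates to zero. This lets us replace $c$ by $a$ in $J$, and $p-\nabla_ps$ by $a$ in $P$.

Define the convex function
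\begin{equation}
H(r)=\left(1-\sqrt{1-r}\right)^2,\qquad r<1 .
\end{equation}
Suppose $\phi'<1$ and put $k=1-\sqrt{1-\phi'(s)}$, so that $\phi'=2k-k^2$ and $H(\phi')=k^2$. Since $c=a+\nabla_ps$,
\begin{equation}
|a|^2+\phi'\,a\cdot\nabla_ps+H(\phi')\,c\cdot\nabla_ps=|a+k\nabla_ps|^2 .
\label{eq:square}
\end{equation}
For any bounded continuous $\psi$, Eq.~(\ref{eq:hat}) gives $\rho\psi(s)\nabla_ps=-\nabla_p(\rho\hat\psi)$. Hence $\int\rho\psi(s)\,c\cdot\nabla_ps\,\mathrm dp=NM[\psi]$. Integrating Eq.~(\ref{eq:square}) against $\rho\,\mathrm dp$ therefore gives
\begin{equation}
P[\phi]\le\omega+NM[H(\phi')]
\label{eq:key}
\end{equation}
at every position and time. Both of our lower bounds follow from this inequality.

\subsection{Bound on the Entropy Production}

Maximizing $(2k-k^2)z-tk^2$ over $k<1$ gives the Legendre transform
\begin{equation}
\ell_t(z)\equiv\sup_{r<1}\,[rz-tH(r)]=
\begin{cases}\dfrac{z^2}{t+z},&z>-t,\\[2mm] \infty,&z\le-t.\end{cases}
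\label{eq:ell}
\end{equation}
Let $Q_0(y)$ and $Q_\Theta(y)$, with $0<y<1$, be the quantile functions of $\zeta$ in the states $\rho_0$ and $\rho_\Theta$. Write $\Delta Q=Q_\Theta-Q_0$. Our first main result is that, for every $N$, $\epsilon$, $\Theta$, initial state, and protocol,
\begin{equation}
\Sigma_{\mathrm{tot}}\ge\Sigma_{\mathrm{th}}\ge\mathcal C(\rho_0,\rho_\Theta)\equiv\int_0^1\ell_{N\Theta}\big(\Delta Q(y)\big)\,\mathrm dy .
\label{eq:main1}
\end{equation}
The derivation is given in Appendix~\ref{app:A}.

Since $\int\Delta Q\,\mathrm dy=\Delta S$, Jensen's inequality gives
\begin{equation}
\mathcal C\ge\ell_{N\Theta}(\Delta S).
\label{eq:DS}
\end{equation}
The right side is the time-integrated form of the Dechant--Sasa inequality $\sigma_{\mathrm{tot}}\ge\dot S^2/(N+\dot S)$ for the total rate, which is Eq.~(19) of Ref.~\cite{DS}. When that side is finite, Eq.~(\ref{eq:DS}) is strict unless $\Delta Q$ is constant.

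For example, in an equilibrium state the variance of $\zeta$ is $C+1$, where $C$ is the heat capacity. For transitions between fixed equilibrium states, Fatou's lemma and the Cauchy--Schwarz inequality then give
\begin{equation}
\liminf_{\Theta\to\infty}N\Theta\,\Sigma_{\mathrm{th}}\ge(\Delta S)^2+\left(\sqrt{C_{\mathrm f}+1}-\sqrt{C_{\mathrm i}+1}\right)^2 .
\end{equation}
Changing the heat capacity thus has a cost even at constant entropy.

\subsection{Consequences for the Work Relations}

For a transition from $\rho_{\mathrm i}$ to $\rho_{\mathrm f}$, Eqs.~(\ref{eq:work}) and~(\ref{eq:main1}) give, in the original units,
\begin{align}
\langle w\rangle&\ge\Delta F-T\langle I\rangle+T\mathcal C,\label{eq:law1}\\
\langle w\rangle&\ge\Delta F+\frac{\gamma}{\tau}\mathcal W_2^2(n_{\mathrm i},n_{\mathrm f})+T\mathcal C .\label{eq:law2}
\end{align}
The second line also uses Eq.~(\ref{eq:split2}) and the Benamou--Brenier inequality~\cite{BB}, $\epsilon^2\Theta\int\langle|u|^2\rangle\mathrm dt\ge\mathcal W_2^2$, for the Wasserstein distance $\mathcal W_2$. Equation~(\ref{eq:law1}) strengthens Eq.~(\ref{eq:LT}). Equation~(\ref{eq:law2}) strengthens the bound of Ref.~\cite{Sakurai}, and it holds with or without odd parameters.

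The term $\mathcal C(\rho_{\mathrm i},\rho_{\mathrm f})$ vanishes only if $\zeta$ has the same distribution in both states. The characteristic function of $E$ has no zeros, so $s$ must then have the same distribution as well. In equilibrium $s$ has the density $\mathrm e^{-s}\Omega(s+F)$, where $\Omega$ is the density of states. Therefore $\mathcal C=0$ if and only if $\Omega_{\mathrm i}$ and $\Omega_{\mathrm f}$ agree up to a shift of the energy.

In free energy estimation the final state is not prescribed. If the two densities of states do not agree in this way, all protocols of duration $\Theta$ still satisfy
\begin{equation}
\langle w'\rangle-\Delta F\ge\inf_\rho\left[\mathcal C(\rho_{\mathrm i},\rho)+D(\rho\|\rho_{\mathrm f})\right]>0 .
\label{eq:nogo}
\end{equation}
To see this, suppose the bracket tends to zero along some sequence. Pinsker's inequality gives $\rho\to\rho_{\mathrm f}$ in $L^1$. Since $\mathcal C$ is lower semicontinuous in $L^1$ (Appendix~\ref{app:A}), we obtain $\mathcal C(\rho_{\mathrm i},\rho_{\mathrm f})=0$, a contradiction.

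By the equality $\langle\mathrm e^{-w'}\rangle=\mathrm e^{-\Delta F}$ of Ref.~\cite{LiTu}, a work $w'$ with zero variance must equal $\Delta F$. Equation~(\ref{eq:nogo}) thus shows that inertia rules out zero-variance protocols built from position-dependent potentials, except possibly when the densities of states match.

\section{Minimal Entropy Production at Strong Friction\label{sec:exact}}

\subsection{The Minimum}

We now take $N=1$, as in Ref.~\cite{LiTu}, and $\rho_0=\rho_{\mathrm i}$. The potentials $U_{\mathrm i}$ and $U_{\mathrm f}$ are any fixed smooth functions that grow at least linearly at infinity. Let $X(x)$ be the increasing map that carries $n_{\mathrm i}$ to $n_{\mathrm f}$, and define
\begin{equation}
\delta(x)=\ln X'(x)=\ln\frac{n_{\mathrm i}(x)}{n_{\mathrm f}(X(x))},
\end{equation}
\begin{equation}
K(\Theta)=\int n_{\mathrm i}(x)\,\frac{\delta(x)^2}{1+\delta(x)/\Theta}\,\mathrm dx .
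\label{eq:K}
\end{equation}
The integrand is taken to be infinite where $\delta\le-\Theta$, and $K(\infty)=\int n_{\mathrm i}\delta^2\mathrm dx$.

Consider any sequence of parameters with
\begin{equation}
\epsilon\to0,\qquad \Theta\to\Theta_*\in(0,\infty].
\label{eq:limit}
\end{equation}
No relation between $\epsilon$ and $\Theta$ is assumed. This covers wide traps at fixed $\gamma\tau/m$, and also the small-mass limit at fixed $L$, $\gamma$, and $\tau$. We call a sequence of protocols successful if $\|\rho_\Theta-\rho_{\mathrm f}\|_1\to0$.

Our second main result has two parts. Every successful sequence obeys
\begin{equation}
\liminf\Theta\Sigma_{\mathrm{tot}}\ge\liminf\Theta\Sigma_{\mathrm{th}}\ge K(\Theta_*).
\label{eq:lower}
\end{equation}
Conversely, if $K(\Theta_*)$ is finite, there is a successful sequence with
\begin{equation}
\lim\Theta\Sigma_{\mathrm{tot}}=K(\Theta_*).
\label{eq:upper}
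\end{equation}
These are derived in Appendices~\ref{app:B} and~\ref{app:C}. The lower bound assumes neither local equilibrium nor any limit on the strength or speed of the forces.

The condition on the final state can be removed when $\Theta_*=\infty$, provided that
\begin{equation}
\delta\ \text{ and }\ (1+|U_{\mathrm i}|)\,\delta'\ \text{ are bounded}.
\label{eq:tame}
\end{equation}
The protocols of Appendix~\ref{app:C} then have $\Theta D(\rho_\Theta\|\rho_{\mathrm f})\to0$. On the other hand, any sequence with bounded $\Theta(\langle w'\rangle-\Delta F)$ is successful, by Eq.~(\ref{eq:work}) and Pinsker's inequality. In the original units, the infimum over all protocols is therefore
\begin{equation}
\inf\langle w'\rangle=\Delta F+\frac{mT}{\gamma\tau}\left[\int n_{\mathrm i}\,(\ln X')^2\,\mathrm dx+o(1)\right].
\label{eq:wmin}
\end{equation}
This is the sharp form of Eq.~(\ref{eq:LT}) to first order in the mass.

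Since $\int n_{\mathrm i}\delta\,\mathrm dx=\Delta S$, the integral in Eq.~(\ref{eq:wmin}) equals $(\Delta S)^2+\mathrm{Var}\,\delta$. The Dechant--Sasa bound accounts only for the first term. By Eq.~(\ref{eq:split2}), the bound~(\ref{eq:lower}) also applies to the excess of the conventional entropy production over its coarse-grained value.

\subsection{The Optimal Protocol}

Label each element of the probability fluid by its initial position $\xi$. Its entropy per particle has to change by $\delta(\xi)$. The protocol makes this happen at a nearly constant rate $\nu$, by holding the element at a kinetic temperature $\theta$ different from that of the reservoir.

Choose a smooth function $h\ge0$ with compact support in $(0,1)$ and unit integral, and let $\kappa(t)=\int_0^{t/\Theta}h$. Define
\begin{equation}
\nu=\dot\kappa\,\delta(\xi),\qquad \theta=\frac1{1+\nu},\qquad \Lambda=\kappa\,\delta(\xi)-\tfrac12\ln\theta ,
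\label{eq:prot1}
\end{equation}
and the flow
\begin{equation}
x_t(\xi)=\kappa(t)X(0)+\int_0^\xi\mathrm e^{\Lambda(\xi',t)}\mathrm d\xi' .
\end{equation}
The flow runs from the identity to $X$. At $x=x_t(\xi)$ it has density $n_*=n_{\mathrm i}(\xi)\mathrm e^{-\Lambda}$ and momentum $v=\dot x_t/\epsilon$. A dot on a field denotes the time derivative at fixed $\xi$, that is, $\partial_t+\epsilon v\partial_x$. The potentials are given by
\begin{equation}
\epsilon\,\partial_xU_{\mathrm o}=-v,\qquad \epsilon\,\partial_xU_{\mathrm e}=-\dot v-\epsilon\frac{\partial_x(n_*\theta)}{n_*}.
\label{eq:prot2}
\end{equation}
The odd potential cancels the friction on the flow. The even potential supplies the acceleration and balances the pressure. Near the two ends $v=0$ and $\theta=1$, so the protocol joins $U_{\mathrm i}$ and $U_{\mathrm f}$ smoothly.

Under condition~(\ref{eq:tame}) and $\inf\delta>-\Theta_*$, this protocol approaches the minimum as $h\to1$. Other pairs of potentials are reached by truncating $\delta$. For large $\Theta$ the slope of the optimal flow is $(X')^{t/\Theta}$. It changes geometrically in time, whereas the slope along the Wasserstein geodesic changes linearly.

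\section{Examples: Dilated and Skewed Traps\label{sec:example}}

First let $U_{\mathrm f}(x)=U_{\mathrm i}(\mathrm e^{-\delta}x)$ with a constant $\delta>-\Theta$. With $b(t)=\mathrm e^{\Lambda}$, Eq.~(\ref{eq:prot2}) becomes
\begin{equation}
U_{\mathrm o}=-\frac{\dot b\,x^2}{2\epsilon^2b},\qquad U_{\mathrm e}=\theta\,U_{\mathrm i}\!\left(\frac xb\right)-\frac{\ddot b\,x^2}{2\epsilon^2b}.
\end{equation}
The odd part is proportional to the driving rate, as in shortcuts to isothermality~\cite{LiQuanTu}. Since $\theta$ is uniform in space, the local Maxwellian of Appendix~\ref{app:C} solves Eq.~(\ref{eq:FP}) exactly and ends at $\rho_{\mathrm f}$. Related exact solutions were used in Refs.~\cite{GO,Chupeau}. The entropy production is $\int\nu^2(1+\nu)^{-1}\mathrm dt$, which tends to $\ell_\Theta(\delta)$ as $h\to1$. Here $\Delta Q=\delta$, so Eq.~(\ref{eq:main1}) is tight, and for every $\epsilon$
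\begin{equation}
\inf\Sigma_{\mathrm{tot}}=\frac{\delta^2}{\gamma\tau/m+\delta}.
\end{equation}
For this family our bounds coincide with the Dechant--Sasa bound.

Next let $U_{\mathrm i}=2\ln\cosh(x/2)$, and define $U_{\mathrm f}$ through $\delta(x)=\delta_0\tanh(x/2)$ with $\delta_0>0$. This steepens one side of the trap and flattens the other, and it satisfies condition~(\ref{eq:tame}). Under $n_{\mathrm i}$ the variable $\tanh(x/2)$ is uniform on $(-1,1)$. Hence $\Delta S=0$, and both Eq.~(\ref{eq:LT}) and the Dechant--Sasa bound give only $\Sigma_{\mathrm{tot}}\ge0$. Equation~(\ref{eq:K}) instead gives
\begin{equation}
K(\Theta)=\Theta^2\left[\frac{\Theta}{\delta_0}\,\mathrm{artanh}\frac{\delta_0}{\Theta}-1\right],\qquad \Theta>\delta_0 .
\end{equation}
In the small-mass limit, the least value of $\langle w'\rangle-\Delta F$ is thus $mT\delta_0^2/(3\gamma\tau)$ to leading order.

\section{Conclusion and Discussion\label{sec:end}}

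We have shown that an odd potential can cancel the friction on the mean flow, but not the dissipation needed to change the distribution of the stochastic entropy. This gives the bound~(\ref{eq:main1}) for all protocols and dimensions, the strengthened second laws~(\ref{eq:law1}) and~(\ref{eq:law2}), and an obstruction to zero-variance free energy estimation. In one dimension at strong friction, the minimal total entropy production is $K/\Theta$.

The minimum is an infimum over unrestricted potentials, and approaching it requires increasingly abrupt changes near the two ends. We have not determined it for general traps at finite $\epsilon$ or for $N>1$, and we do not claim that Eq.~(\ref{eq:main1}) is attained there. The obstruction~(\ref{eq:nogo}) does not cover momentum-dependent forces or escorting flows in phase space~\cite{VJ,LeeJ}. It indicates that such additional resources are needed for zero variance when the densities of states differ.

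\appendix

\section{Derivation of the general bound\label{app:A}}

Let $\phi(\zeta,t)$ be smooth and bounded, with bounded first derivatives, and suppose that
\begin{equation}
\partial_\zeta\phi<1,\qquad \partial_t\phi+NH(\partial_\zeta\phi)\le0 .
\label{eq:HJ}
\end{equation}
Integrating Eqs.~(\ref{eq:balance}) and~(\ref{eq:key}) over $x$ gives
\[
\frac{\mathrm d}{\mathrm dt}\langle\phi(\zeta,t)\rangle\le\sigma+\langle\partial_t\phi+NH(\partial_\zeta\phi)\rangle\le\sigma .
\]
Hence
\begin{equation}
\Sigma_{\mathrm{th}}\ge\langle\phi(\zeta,\Theta)\rangle_{\rho_\Theta}-\langle\phi(\zeta,0)\rangle_{\rho_0}.
\label{eq:dual}
\end{equation}

We construct such functions with the Hopf--Lax formula, a standard device in optimal transport~\cite{Villani}. Fix $r_-<0<r_+<1$, and let $\tilde\ell_t$ be defined by the supremum in Eq.~(\ref{eq:ell}) restricted to $r\in[r_-,r_+]$. For a bounded continuous function $\phi_0$, set
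\begin{equation}
\phi(\zeta,t)=\inf_{z}\left[\phi_0(z)+\tilde\ell_{Nt}(\zeta-z)\right],\qquad t\ge0 .
\end{equation}
This function is bounded and Lipschitz. Its slope in $\zeta$ lies in $[r_-,r_+]$, and $\phi(\cdot,0)\le\phi_0$.

The definition of $\tilde\ell$ implies $\tilde\ell_{t+t'}(z+z')\le\tilde\ell_t(z)+\tilde\ell_{t'}(z')$. For every real $z$ and $t'>0$ we therefore have
\[
\phi(\zeta+Nt'z,t+t')\le\phi(\zeta,t)+Nt'\tilde\ell_1(z).
\]
At points of differentiability this gives $\partial_t\phi+N[z\,\partial_\zeta\phi-\tilde\ell_1(z)]\le0$. By convex duality, the supremum of the bracket over $z$ is $H(\partial_\zeta\phi)$. Thus Eq.~(\ref{eq:HJ}) holds almost everywhere.

Now average $\phi$ with a smooth weight over small shifts in $\zeta$ and small forward shifts in $t$. Because $H$ is convex, the averaged functions satisfy Eq.~(\ref{eq:HJ}) everywhere. They converge uniformly to $\phi$, so Eq.~(\ref{eq:dual}) yields
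\begin{equation}
\Sigma_{\mathrm{th}}\ge\Big\langle\inf_z\big[\phi_0(z)+\tilde\ell_{N\Theta}(\zeta-z)\big]\Big\rangle_{\rho_\Theta}-\langle\phi_0\rangle_{\rho_0}.
\label{eq:dual2}
\end{equation}

We use two standard facts~\cite{Villani}. By Kantorovich duality for a nonnegative continuous cost, the supremum of the right side over $\phi_0$ is the least mean of $\tilde\ell_{N\Theta}(\zeta_\Theta-\zeta_0)$ over all couplings of the two distributions of $\zeta$. On the line, for a convex function of the difference, this least mean is attained by pairing equal quantiles. Therefore $\Sigma_{\mathrm{th}}\ge\int_0^1\tilde\ell_{N\Theta}(\Delta Q)\,\mathrm dy$. Letting $r_-\to-\infty$ and $r_+\to1$ gives Eq.~(\ref{eq:main1}) by monotone convergence.

Finally, Eq.~(\ref{eq:hat}) shows that for two states $\rho$ and $\tilde\rho$,
\begin{equation}
\int\big|M_\rho[\phi]-M_{\tilde\rho}[\phi]\big|\,\mathrm dx\le\|\phi\|_\infty\|\rho-\tilde\rho\|_1 .
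\label{eq:cont}
\end{equation}
The right side of Eq.~(\ref{eq:dual2}) is thus continuous in $L^1$. As a supremum of such expressions, $\mathcal C$ is lower semicontinuous.

\section{Derivation of the lower bound at strong friction\label{app:B}}

The idea is to apply Eq.~(\ref{eq:key}) to each fluid element with its own weight. A natural label for the elements is the cumulative probability. A protocol can make that label arbitrarily steep, so we use a version truncated at large phase-space density.

Choose three functions as follows.
\begin{itemize}
\item The weight $r(y)$ is continuously differentiable, has compact support in $(0,1)$, and satisfies $\max r<\Theta_*$.
\item The function $\chi(\zeta)$ is smooth and vanishes for $\zeta\le-R_0$. It satisfies $0\le\chi'\le1$ and $\chi\le B$ for some constant $B$.
\item For $R\ge R_0>0$, the cutoff $\psi(\zeta)$ rises smoothly from $0$ at $\zeta\le-2R$ to $1$ at $\zeta\ge-R$, with $0\le\psi'\le2/R$.
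\end{itemize}
Then $0\le\chi\le B\psi$ and $\chi'\le\psi$. Put $\mu=M[\psi]$ and define
\begin{equation}
y(x,t)=\int_{-\infty}^x\mu\,\mathrm dx',\qquad Y[\rho]=\int r(y)M[\chi]\,\mathrm dx .
\end{equation}
The label satisfies $0\le y\le1$. By Eq.~(\ref{eq:balance}),
\[
\partial_ty+\epsilon u\mu=-\epsilon J[\psi]+\int_{-\infty}^xP[\psi]\,\mathrm dx' .
\]
When we differentiate $Y$ and integrate by parts, the terms containing $u$ cancel:
\begin{align}
\frac{\mathrm dY}{\mathrm dt}={}&\int r(y)P[\chi]\,\mathrm dx\nonumber\\
&+\epsilon\int r'(y)\big(\mu J[\chi]-M[\chi]J[\psi]\big)\mathrm dx\nonumber\\
&+\int r'(y)M[\chi]\int_{-\infty}^xP[\psi]\,\mathrm dx'\,\mathrm dx .
\label{eq:dY}
\end{align}
We estimate the three lines in turn.

Far enough along the sequence, $\max r<\Theta$. At each $x$ we may then apply Eq.~(\ref{eq:key}) to $\phi=r(y)\chi/\Theta$. Convexity and $H(0)=0$ give $H(r\chi'/\Theta)\le H(r/\Theta)\psi$. Since $\mathrm dy=\mu\,\mathrm dx$ and $H\ge0$, the first line is at most
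\begin{equation}
\Theta\sigma+\Theta\int_0^1H(r/\Theta)\,\mathrm dy .
\end{equation}

For the other lines, note that $\sigma=\langle c^2\rangle-2+\langle(\partial_ps)^2\rangle$. Both averages on the right are therefore at most $2+\sigma$. We have $M[\chi]\le B\mu$, and the Cauchy--Schwarz inequality gives
\[
|J[\psi]|\le\sqrt{\omega\mu},\qquad |J[\chi]|\le B\sqrt{\omega\mu}.
\]
By Eq.~(\ref{eq:hat}), $\rho\hat\psi\le\min(\rho,\mathrm e^{2R})$. Among nonnegative functions of $p$ with integral $\mu$ and height at most $\mathrm e^{2R}$, a rectangle centered at $u$ has the least second moment about $u$. This gives
\begin{equation}
\mu^3\le12\,\mathrm e^{4R}\int\rho c^2\,\mathrm dp .
\end{equation}
The second line of Eq.~(\ref{eq:dY}) is thus at most
\[
2\epsilon B\|r'\|_\infty\!\int\!\sqrt{\mu^3\omega}\,\mathrm dx\le7\epsilon\,\mathrm e^{2R}B\|r'\|_\infty\sqrt{\sigma(2+\sigma)} .
\]
For the third line we use $\int M[\chi]\mathrm dx\le B$ and $\int|P[\psi]|\mathrm dx\le(2/R)\sqrt{\sigma(2+\sigma)}$.

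Integrating over time and applying the Cauchy--Schwarz inequality once more, we obtain
\begin{align}
Y[\rho_\Theta]&-Y[\rho_{\mathrm i}]\le\Theta\Sigma_{\mathrm{th}}+\int_0^1\Theta^2H(r/\Theta)\,\mathrm dy\nonumber\\
&+B\|r'\|_\infty\Big(7\epsilon\,\mathrm e^{2R}+\frac2R\Big)\sqrt{2\Theta\Sigma_{\mathrm{th}}+\Sigma_{\mathrm{th}}^2}.
\label{eq:finite}
\end{align}
No constant in this inequality depends on the protocol.

Take $R$ so large that $\rho_{\mathrm i},\rho_{\mathrm f}\le\mathrm e^R$. In these two states $y$ is then the ordinary cumulative probability, so points with equal $y$ are related by $X$. At such points the two conditional distributions of $\zeta$ differ by the shift $\delta$. Regarding $\delta$ as a function of $y$, we have
\begin{equation}
Y[\rho_{\mathrm f}]-Y[\rho_{\mathrm i}]=\int_0^1r(y)\,\langle\chi(\zeta+\delta)-\chi(\zeta)\rangle_y\,\mathrm dy,
\label{eq:ends}
\end{equation}
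where $\langle\cdot\rangle_y$ is the conditional average in $\rho_{\mathrm i}$. This expression does not depend on $R$. Along a successful sequence, Eq.~(\ref{eq:cont}) applied to $\psi$ and $\chi$ gives $Y[\rho_\Theta]\to Y[\rho_{\mathrm f}]$.

We may assume that $\liminf\Theta\Sigma_{\mathrm{th}}$ is finite and pass to a subsequence that realizes it. The square root in Eq.~(\ref{eq:finite}) is then bounded. We first take the limit~(\ref{eq:limit}) and then let $R\to\infty$, which removes the last term. Next we let $\chi'$ increase to $1$ everywhere. Since $\delta$ is bounded on the support of $r$, Eq.~(\ref{eq:ends}) tends to $\int r\delta\,\mathrm dy$. Thus
\begin{equation}
\liminf\Theta\Sigma_{\mathrm{th}}\ge\int_0^1\left[r\delta-\Theta_*^2H(r/\Theta_*)\right]\mathrm dy,
\label{eq:last}
\end{equation}
where the second term means $r^2/4$ if $\Theta_*=\infty$.

By Eq.~(\ref{eq:ell}), the pointwise supremum of the integrand over $r$ is the factor multiplying $n_{\mathrm i}$ in Eq.~(\ref{eq:K}). Admissible weights approach this supremum. Indeed, restrict $r$ to a compact subinterval of $(-\infty,\Theta_*)$ containing $0$. The maximizer is then continuous in $y$. Multiplying it by a cutoff supported in $(0,1)$ keeps the integrand nonnegative, by concavity, and the product is a uniform limit of admissible weights with a common compact support. Removing the cutoff and the restriction gives Eq.~(\ref{eq:lower}) by Fatou's lemma.

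\section{Entropy production of the optimal protocol\label{app:C}}

We first assume condition~(\ref{eq:tame}) and $\inf\delta>-\Theta_*$. We choose $\max h$ so close to $1$ that $1+\nu$ stays above a positive constant far enough along the sequence. There we also have $\epsilon\le1$ and $\Theta$ bounded away from zero.

Below, $C$ denotes constants that may depend on $h$ and on the two potentials, but not on $\epsilon$ or $\Theta$. The functions $\Lambda$, $\theta$, and $1/\theta$ are bounded. Let $V=-\ln n_*+\mathrm{const}$, with the constant chosen so that $V\ge0$. Equations~(\ref{eq:tame}) and~(\ref{eq:prot1}) give $\dot V=\dot\Lambda=\epsilon\partial_xv$ and
\begin{equation}
|\nu|+|\dot\Lambda|+(1+V)|\partial_x\theta|\le\frac C\Theta,\qquad |\dot\theta|\le\frac{C}{\Theta^2}.
\label{eq:est}
\end{equation}

In this appendix $c=p-v$. With $G=\epsilon(\partial_x\theta-\theta\partial_xV)$, Eq.~(\ref{eq:FP}) in the variables $(x,c)$ reads $\mathcal L\rho=0$, where
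\[
\mathcal L\rho=\dot\rho+\epsilon c\,\partial_x\rho+(G-\dot\Lambda c)\partial_c\rho-\partial_c(c\rho+\partial_c\rho).
\]
For any function $\Phi$,
\begin{align}
\mathrm e^{\Phi}\mathcal L\mathrm e^{-\Phi}={}&-\dot\Phi-\epsilon c\,\partial_x\Phi-(G-\dot\Lambda c)\partial_c\Phi\nonumber\\
&-1+c\,\partial_c\Phi+\partial_c^2\Phi-(\partial_c\Phi)^2 .
\label{eq:LPhi}
\end{align}

\emph{A uniform moment bound.} Take $\Phi=\beta(t)Z-\alpha(t)$, with $Z=c^2/2+\theta V$ and $0<\beta<1$. The right side of Eq.~(\ref{eq:LPhi}) equals
\begin{align*}
&\dot\alpha-\dot\beta Z-\beta(\dot\theta V+\theta\dot\Lambda)-\beta\epsilon c(1+V)\partial_x\theta\\
&\quad+\beta(1-\beta+\dot\Lambda)c^2-(1-\beta).
\end{align*}
By Eq.~(\ref{eq:est}), there is a constant $C_1$ such that this is at least
\[
\dot\alpha-(1-\beta)-\frac{C_1}\Theta-\Big(\dot\beta+\frac{C_1\beta}{\Theta^2}\Big)Z+\beta\Big(1-\beta-\frac{C_1}\Theta\Big)c^2 .
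\]
Set $A=C_1+2C_1^2$ and choose
\[
\beta=\frac{\Theta}{\Theta+C_1}\mathrm e^{-At/\Theta^2},\qquad \alpha=\frac{(2C_1+A)t}{\Theta}.
\]
Then $-C_1^2/\Theta^2\le1-\beta-C_1/\Theta\le A/\Theta$. Together with $c^2\le2Z$, this gives $\mathcal L\mathrm e^{-\Phi}\ge0$.

Initially $\rho\propto\mathrm e^{-Z}\le\mathrm e^{-\Phi}$. The density of a diffusion is the minimal nonnegative solution of its forward equation, so the comparison principle gives $\rho\le C\mathrm e^{-\Phi}$ at all times. Since $\alpha$ is bounded and $\beta$ is bounded away from zero,
\begin{equation}
\langle c^4\rangle\le C,\qquad 0\le t\le\Theta .
\label{eq:c4}
\end{equation}

\emph{Comparison with a local Maxwellian.} We use the relative entropy method~\cite{Yau} with the reference state
\begin{equation}
\rho_*=\frac{n_*}{\sqrt{2\pi\theta}}\,\mathrm e^{-c^2/2\theta},
\end{equation}
which equals $\rho_{\mathrm i}$ at $t=0$ and $\rho_{\mathrm f}$ at $t=\Theta$. Insert $\Phi=-\ln\rho_*$ into Eq.~(\ref{eq:LPhi}) and use $\dot\Lambda+\dot\theta/2\theta=\nu$. The terms even in $c$ sum to $(c^2/\theta-1)(1+\nu-1/\theta)=0$. The odd terms give
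\begin{align}
\mathcal L\rho_*&=\epsilon\frac{\partial_x\theta}{2\theta}\Big(\frac{c^3}\theta-3c\Big)\rho_*=-\partial_c(f\rho_*),\nonumber\\
f&=\epsilon\frac{\partial_x\theta}{2\theta}(c^2-\theta).
\end{align}
Thus $\rho_*$ solves the same equation as $\rho$ with an additional force $f$. For constant $\delta$ we have $f=0$ and $\rho=\rho_*$, as used in Section~\ref{sec:example}.

In general, let $\mathcal I=\langle[\partial_c\ln(\rho/\rho_*)]^2\rangle$. Integration by parts gives
\[
\frac{\mathrm d}{\mathrm dt}D(\rho\|\rho_*)=-\mathcal I-\Big\langle f\,\partial_c\ln\frac{\rho}{\rho_*}\Big\rangle\le-\frac{\mathcal I}2+\frac{\langle f^2\rangle}2 .
\]
Equations~(\ref{eq:est}) and~(\ref{eq:c4}) give $\langle f^2\rangle\le C\epsilon^2/\Theta^2$. Therefore
\begin{equation}
\sup_tD(\rho\|\rho_*)+\int_0^\Theta\mathcal I\,\mathrm dt\le\frac{C\epsilon^2}{\Theta}.
\label{eq:rel}
\end{equation}
In particular, the sequence is successful and $\Theta D(\rho_\Theta\|\rho_{\mathrm f})\to0$.

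\emph{Entropy production.} Since $g=-v$, the vector in Eq.~(\ref{eq:quad}) is
\[
c+\partial_c\ln\rho=-\nu c+\partial_c\ln(\rho/\rho_*).
\]
The triangle inequality and Eq.~(\ref{eq:rel}) yield
\[
\Big|\sqrt{\Theta\Sigma_{\mathrm{tot}}}-\Big(\Theta\int_0^\Theta\langle\nu^2c^2\rangle\mathrm dt\Big)^{1/2}\Big|\le C\epsilon .
\]
By Eq.~(\ref{eq:c4}) and the Cauchy--Schwarz inequality, replacing $\rho$ by $\rho_*$ changes $\langle\nu^2c^2\rangle$ by at most $C\Theta^{-2}\|\rho-\rho_*\|_1^{1/2}$. By Pinsker's inequality this is $o(\Theta^{-2})$, uniformly in time. Under $\rho_*$ the conditional mean of $c^2$ is $1/(1+\nu)$. Hence
\begin{equation}
\Theta\Sigma_{\mathrm{tot}}\to\int_0^1\mathrm dz\int\mathrm d\xi\;n_{\mathrm i}(\xi)\,\frac{h(z)^2\delta(\xi)^2}{1+h(z)\delta(\xi)/\Theta_*}.
\end{equation}
As $\max h\to1$ we have $h\to1$ in $L^1$, and the right side tends to $K(\Theta_*)$. A diagonal sequence then gives Eq.~(\ref{eq:upper}) while keeping $\Theta D(\rho_\Theta\|\rho_{\mathrm f})\to0$.

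\emph{General potentials.} Suppose only that $K(\Theta_*)$ is finite. By continuity, $\delta\ge-\Theta_*$ everywhere. Put $\delta_j=(1-1/j)\vartheta_j\delta$, where $0\le\vartheta_j\le1$ is a smooth cutoff of compact support that equals $1$ on $[-j,j]$.

Each $\delta_j$ satisfies the assumptions made at the start of this appendix. Its value of $K$ does not exceed that of $\delta$, because the integrand in Eq.~(\ref{eq:K}) is convex in $\delta$ with its minimum at zero. The maps $X_j(x)=X(0)+\int_0^x\mathrm e^{\delta_j}$ converge to $X$ locally uniformly, together with their derivatives. The images of $n_{\mathrm i}$ under these maps therefore converge to $n_{\mathrm f}$ pointwise, and in $L^1$ by Scheff\'e's lemma.

We run the protocol for $\delta_j$ and then switch the even potential suddenly to $U_{\mathrm f}$. The switch changes neither the state nor $\Sigma_{\mathrm{tot}}$. If $j$ grows slowly enough along the sequence, the protocols are successful and $\limsup\Theta\Sigma_{\mathrm{tot}}\le K(\Theta_*)$. Together with Eq.~(\ref{eq:lower}), this proves Eq.~(\ref{eq:upper}).

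\end{document}
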